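\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{{\rm D}}
\newcommand{\B}{{\rm B}}
\newcommand{\A}{{\rm A}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rb}{\bar\rho}
\newcommand{\tb}{\bar\tau}
\newcommand{\ub}{\bar u}
\newcommand{\ureg}{\bar u_{\rm reg}}
\newcommand{\tn}{\tilde\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\phiC}{\phi^{\mathfrak C}}
\newcommand{\phiD}{\phi^{\mathfrak D}}
\newcommand{\sigD}{\sigma^{\mathfrak D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\mom}[1]{\left\langle #1\right\rangle_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Stochastic homogenization at a corner:\\ a short proof by comparison of resolvents}
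\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Josien, Raithel and Sch\"affner on homogenization in a planar sector. These are the quasi-optimal pointwise growth of the corner correctors, the large-scale regularity at the corner with its Liouville principle, and the error estimate for the adapted 2-scale expansion. We derive them from one solvability statement in weighted spaces. To prove it, we add the potential $\mu|x|^{-2}$ to the heterogeneous and to the homogenized operator. The difference of the two resolvents lowers growth exponents by a fixed amount, so finitely many terms of a Neumann series suffice. The proof uses no excess-decay iteration, no induction over the correctors, no duality and no prior result on half-spaces. It also covers non-symmetric coefficients, and it extends the error estimate to the case of a crack.
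\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns a heterogeneous medium that fills a planar sector. Josien, Raithel and Sch\"affner \cite{JRS} showed that growth bounds on the whole-space correctors are enough to describe solutions near the tip. Their central objects are the \textit{corner correctors}, which they construct, estimate and use to expand $a$-harmonic functions. We reprove their results at full strength by a more direct argument.

\subsection{The problem}

For $\omega\in(0,2\pi]$, let
\[
\D:=\{r(\cos\theta,\sin\theta): r>0,\ 0<\theta<\omega\},\qquad \Gamma:=\partial\D .
\]
When $\omega=2\pi$, the two sides of the slit count as different edges. The functions
\[
\tb_n:=r^{\rb_n}\sin(\rb_n\theta),\qquad \rb_n:=n\pi/\omega,
\]
are harmonic in $\D$ and vanish on $\Gamma$. Given a coefficient field $a$ that homogenizes to $\Id$, one seeks corner correctors $\phiC_n$ and Dirichlet correctors $\phiD_i$, of locally finite energy, such that
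\begin{equation}\label{corr}
\nabla\cdot a\nabla(\tb_n+\phiC_n)=0=\nabla\cdot a\nabla(x_i+\phiD_i)\quad\text{in }\D,
\qquad \phiC_n=\phiD_i=0\quad\text{on }\Gamma .
\end{equation}
If the whole-space correctors grow like $|x|^{1-\nu}$, then $\phiC_n$ should grow like $|x|^{\rb_n-\nu}$. Moreover, the functions $\tb_n+\phiC_n$ should take the place of $\tb_n$ in the expansion of solutions at the tip.

\subsection{Earlier work}

The proof in \cite{JRS} is the only one we know. It belongs to the line of work started by Avellaneda and Lin \cite{AL} and continued for random media in, \textit{e.g.}, \cite{AKM,FO,GNO}. The recent treatment of convex polytopes in \cite{BFJR} follows the same line. In \cite{JRS}, a one-step improvement is iterated to give a regularity theorem, conditional on the first $N$ corner correctors. Further correctors are built from it by induction, using a renormalized dyadic series and a duality argument. The case $\omega=2\pi$, $\nu=1$ needs a second pass. Two results on flat boundaries are imported: bounds on half-space correctors and flux correctors, stated there without proof by analogy with \cite{JR}, and the boundary regularity theory of \cite{FR}.

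We borrow several ideas. The weighted spaces, and the passage from weighted solvability to expansions at the tip, go back to Kondrat'ev \cite{Kon}. For periodic coefficients, weighted estimates and asymptotics in angular domains were studied by Nazarov \cite{Naz95,Naz07}. The weighted energy estimate is Agmon's \cite{Agm}. Alternating a massive heterogeneous problem with a homogenized one is the principle of the numerical method of Armstrong, Hannukainen, Kuusi and Mourrat \cite{AHKM}, where a small constant mass gives a contraction in $H^1$. The cut-off ansatz is that of \cite{JR}, where the resulting layer is estimated with Green functions. Treating each edge by solutions in a half-plane is an idea of \cite{JRS}, credited there to J.~Fischer.

\subsection{General discussion of the method}

We use the large, scale-invariant mass $\mu|x|^{-2}$ and set
\[
T:=\mu\,(\mu-|x|^2\nabla\cdot a\nabla)^{-1},\qquad \bar T:=\mu\,(\mu-|x|^2\Delta)^{-1}.
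\]
The mass decouples distant dyadic rings. Hence the energy estimate alone defines $T$ on functions of any prescribed polynomial growth, and the singularity at the tip plays no role. The fixed points of $T$ are the $a$-harmonic functions that vanish on $\Gamma$. Now write
\[
I-T=(I-\bar T)-K,\qquad K:=T-\bar T .
\]
A sine series gives a right inverse of $I-\bar T$. A crude 2-scale expansion shows that $K$ lowers the growth exponent by a fixed amount. After finitely many steps of the Neumann series the residual no longer grows, and the energy estimate removes it. We never need $K$ to be small.

This solves $-\nabla\cdot a\nabla u=f+\nabla\cdot F$ with the natural growth \textit{before} any corner corrector is known. The correctors and the regularity theory then no longer have to be built together.

\subsection{Summary}

Section \ref{S2} states the assumptions and the results. Section \ref{S3} states the solvability result and the three lemmas behind it, which are proved in Section \ref{S4}. Section \ref{S5} constructs the correctors. Section \ref{S6} proves the Liouville principle and the large-scale regularity. Section \ref{S7}, which is not used elsewhere, deduces the error estimate.

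\section{Main results}\label{S2}

\subsection{Notation and classical estimates}

We write $\D_r:=\D\cap\B_r$, $\Gamma_r:=\Gamma\cap\B_r$, $\A_r:=\D_{2r}\setminus\D_r$, $\A_r':=\D_{4r}\setminus\D_{r/2}$, and
\[
[g]_{q,U}:=\Big(\frac1{|U|}\int_U|g|^q\Big)^{1/q},\qquad \ell(r):=\ln(2+r).
\]
Repeated indices $i$ are summed, and $0\in\NN$. Let $\cH$ be the space of functions that belong to $H^1(\A_r)$ for every $r>0$ and have zero trace on both edges. Since $\rb_1\geq\frac12$, every $u\in\cH$ satisfies on almost every arc $\{|x|=r\}$
\begin{equation}\label{Poin}
\int_0^\omega u^2\dd\theta\leq 4r^2\int_0^\omega|\nabla u|^2\dd\theta .
\end{equation}
Let $a$ be bounded and uniformly elliptic, let $\mu\geq0$, and let $u\in\cH$ solve
\begin{equation}\label{Mass}
-\nabla\cdot a\nabla u+\mu|x|^{-2}u=f+\nabla\cdot F\quad\text{in }\D .
\end{equation}
Then, uniformly in $r>0$,
\begin{align}
[u]_{4,\A_r}\lesssim r[\nabla u]_{2,\A_r}&\lesssim[u]_{2,\A_r'}+r^2[f]_{2,\A_r'}+r[F]_{2,\A_r'},\label{Cacc}\\
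\sup_{\A_r}|u|&\lesssim[u]_{2,\A_r'}+r^2[f]_{2,\A_r'}+r[F]_{4,\A_r'}\qquad\text{if }\mu=0,\label{DG}\\
r\sup_{\A_r}|\nabla u|+r^2[\nabla^2u]_{4,\A_r}&\lesssim[u]_{4,\A_r'}+r^2[\Delta u]_{4,\A_r'}.\label{CZ}
\end{align}
These are the Sobolev and Caccioppoli inequalities, De Giorgi's local bound \cite[Th.\ 8.17, 8.25]{GT}, and the Calder\'on--Zygmund estimate \cite[Th.\ 9.11]{GT} after odd reflection across the edges. For an $a$-harmonic $u\in H^1(\D_{2r})$ vanishing on $\Gamma_{2r}$, we also use Caccioppoli's inequality in the form
\begin{equation}\label{Cacc2}
r[\nabla u]_{2,\D_r}\lesssim[u]_{2,\A_r}.
\end{equation}

\subsection{Assumptions}

The field $a:\R^2\to\R^{2\times2}$ is random, with expectation $\langle\cdot\rangle$. We abbreviate $\mom{Z}:=\langle|Z|^p\rangle^{1/p}$. Throughout, we make the assumptions of \cite{JRS}, except that $a$ need not be symmetric.
\begin{itemize}
\item[\textbf{A.1}] For some $\lambda\in(0,1]$, we have $\xi\cdot a\xi\geq\lambda|\xi|^2$ and $|a\xi|\leq\lambda^{-1}|\xi|$ for all $\xi\in\R^2$.
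\item[\textbf{A.2}] There are functions $\phi_i$ and skew-symmetric matrix fields $\sigma_i$ in $H^1_{\rm loc}(\R^2)$ with
\[
a(e_i+\nabla\phi_i)=e_i+\nabla\cdot\sigma_i,\qquad i=1,2 .
\]
\item[\textbf{A.3}] For some $\nu\in(0,1]$ and $\tn\geq0$, the field $\Phi:=(\phi,\sigma)$ satisfies
\[
\mom{\Phi(x)-\Phi(y)}\leq c_p\,r^{1-\nu}\ell(r)^{\tn}\qquad\text{for }|x-y|\leq r,\ p\in[1,\infty).
\]
\end{itemize}
We normalize $\Phi(0)=0$. Implicit constants may depend on $\Xi:=(\lambda,\omega,\nu,\tn,(c_p)_p)$ and on the exponents and indices of the statement at hand. The symbol $C_*\geq1$ denotes a random constant with $\mom{C_*}\lesssim1$ for all $p<\infty$. It may change from line to line, since products and powers of such constants are of the same kind.

\subsection{Statement of the main results}

The following are Theorem 2.2, Corollary 2.3, Theorem 2.4 and Theorem 2.5 of \cite{JRS}. In all of them the correctors are those of Theorem \ref{ThGrowth}, and $\psi_n:=\tb_n+\phiC_n$.

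\subsubsection{Large-scale regularity at the corner}

\begin{theorem}\label{ThReg}
For every $N\in\NN$ there is a $C_*$ such that the following holds almost surely. Let $R\geq1$, and let $u\in H^1(\D_R)$ be $a$-harmonic and vanish on $\Gamma_R$. Then there are $\gamma_1,\dots,\gamma_N\in\R$ with $|\gamma_n|\leq C_*R^{1-\rb_n}[\nabla u]_{2,\D_R}$ and
\[
\Big[\nabla u-\sum_{n=1}^N\gamma_n\nabla\psi_n\Big]_{2,\D_r}\leq C_*\Big(\frac rR\Big)^{\rb_{N+1}-1}[\nabla u]_{2,\D_R}\qquad\text{for all }r\in[1,R].
\]
\end{theorem}

\begin{corollary}[Liouville principle]\label{Liou}
Let $N\in\NN$ and $\rho\in(\rb_N,\rb_{N+1})$. Almost surely, every $a$-harmonic function $u$ on $\D$ that has locally finite energy, vanishes on $\Gamma$ and satisfies $\limsup_{R\uparrow\infty}R^{-\rho}[u]_{2,\D_R}<\infty$ is a linear combination of $\psi_1,\dots,\psi_N$.
\end{corollary}

\subsubsection{Quasi-optimal growth of the correctors}

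\begin{theorem}\label{ThGrowth}
There are solutions $\phiC_n$, $n\geq1$, and $\phiD_i$, $i=1,2$, of \eqref{corr} such that, for all $x\in\D$ and $p\in[1,\infty)$,
\[
\mom{\phiC_n(x)}\lesssim_{\Xi,p,n}(1+|x|)^{\rb_n-\nu}\ell(|x|)^{\tn+3},\qquad
\mom{\phiD_i(x)}\lesssim_{\Xi,p}(1+|x|)^{1-\nu}\ell(|x|)^{\tn+3}.
\]
\end{theorem}

\subsubsection{Error of the adapted 2-scale expansion}

Let $q>2$ and $0<\eps\leq\frac12$. Let $f$ be a vector field supported in $\D_2\setminus\D_1$ with $\|f\|_{W^{2,q}(\D)}\leq1$. Let $u_\eps$ and $\ub$ be the finite-energy solutions, vanishing on $\Gamma$, of
\[
-\nabla\cdot a(\cdot/\eps)\nabla u_\eps=\nabla\cdot f=-\Delta\ub\quad\text{in }\D .
\]
In $\D_1$ we have a sine series $\ub=\sum_{n\geq1}\bar\gamma_n\tb_n$. On $\D$ we define
\[
\ureg:=\ub-\sum_{n=1}^N\bar\gamma_n\tb_n,\qquad
\tilde u^N_\eps:=\ureg+\eps\phiD_i(\cdot/\eps)\,\partial_i\ureg+\sum_{n=1}^N\bar\gamma_n\eps^{\rb_n}\psi_n(\cdot/\eps).
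\]

\begin{theorem}\label{ThErr}
If $\rb_N\geq\nu$, then for all $x\in\D_1\setminus\D_{2\eps}$ and $p\in[1,\infty)$,
\[
\mom{[\nabla\tilde u^N_\eps-\nabla u_\eps]_{2,\D\cap\B_\eps(x)}}\lesssim_{\Xi,q,p,N}\eps^\nu\ln^{\tn+4}(\eps^{-1})\,|x|^{\rb_1-1}.
\]
\end{theorem}

\subsection{Discussion of the results}

The proofs of Theorem \ref{ThReg}, Corollary \ref{Liou} and Theorem \ref{ThGrowth} use no elliptic theory beyond the Lax--Milgram theorem and \eqref{Poin}--\eqref{Cacc2}. Theorem \ref{ThErr} also uses Schauder estimates, the interior Lipschitz estimate of \cite{GNO} and a weighted Poincar\'e inequality \cite{BS}.

The statements go slightly beyond those of \cite{JRS}. Since we use no duality, non-symmetric coefficients require no hypothesis on the correctors of the transposed field. Also, Theorem \ref{ThErr} includes $\omega=2\pi$, which is excluded there. We do not claim that the powers of the logarithm are optimal.

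\section{Strategy of proof}\label{S3}

\subsection{Ansatz for the correctors}

By the skew-symmetry of $\sigma_i$, a vector field $b\in W^{1,4}_{\rm loc}$ satisfies $\nabla\cdot(b_i\nabla\cdot\sigma_i)=-\nabla\cdot(\sigma_i\nabla b_i)$. Together with \textbf{A.2}, this gives
\[
\nabla\cdot a\nabla(\phi_ib_i)=\nabla\cdot\big((a\phi_i-\sigma_i)\nabla b_i-(a-\Id)b\big).
\]
Taking $b=\chi\nabla g$, we obtain the usual identity for a cut-off 2-scale expansion:
\begin{equation}\label{2sc}
\begin{gathered}
\nabla\cdot a\nabla(g+\chi\phi_i\partial_ig)=\Delta g+\nabla\cdot F_\chi[g],\\
F_\chi[g]:=(1-\chi)(a-\Id)\nabla g+(a\phi_i-\sigma_i)\nabla(\chi\partial_ig).
\end{gathered}
\end{equation}
We use the cut-off functions
\[
\chi_s:=\min\{1,\ (|x|-1)_+,\ |x|^{-s}\dist(x,\Gamma)\},\qquad s\in[0,1).
\]
They vanish on $\Gamma\cup\D_1$ and satisfy $|\nabla\chi_s|\lesssim|x|^{-s}$. The set $\{\chi_s<1\}$ fills a fraction $\lesssim r^{s-1}$ of $\A_r$. To turn the expansion into a corrector, we must solve an equation whose source $F_\chi[g]$ may grow.

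\subsection{Solvability in weighted spaces}

For $\beta\in\R$ and $k\geq0$, set
\[
w_{\beta,k}(r):=(1+r)^\beta\ell(r)^k,\qquad \|g\|_{q;\beta,k}:=\sup_{r>0}\frac{[g]_{q,\A_r}}{w_{\beta,k}(r)} .
\]
Let $X_{\beta,k}$ be the space with norm $\|\cdot\|_{4;\beta,k}$, and $X_\beta:=X_{\beta,0}$. Note that $X_{\alpha,k}\subset X_\beta$ for $\alpha<\beta$. With $\Sigma:=\{\pm\rb_n:n\geq1\}$, we put
\[
k':=k+1\quad\text{if }\beta\in\Sigma,\qquad k':=k\quad\text{otherwise}.
\]
Until the end of Section \ref{S4} everything is deterministic. We fix a realization for which
\[
M:=1+\sup_{r\geq1}r^{\nu/2-1}[\Phi]_{4,\B_r}<\infty,\qquad\text{and set}\quad\delta:=\nu/10 .
\]

\begin{proposition}\label{Solv}
Let $\beta\geq-\rb_1$, $k\geq0$ and $J:=\lceil|\beta|/\delta\rceil$. Whenever the right-hand side below is finite, there is a solution $u\in\cH$ of $-\nabla\cdot a\nabla u=f+\nabla\cdot F$ in $\D$ with
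\[
\sup_{x\in\D}\frac{|u(x)|}{w_{\beta,k'}(|x|)}\lesssim M^J\Big(\big\||x|^2f\big\|_{2;\beta,k}+\big\||x|F\big\|_{4;\beta,k}\Big).
\]
If $F\in L^2(\D_1)$ and $f$ vanishes near $0$, then $u\in H^1(\D_1)$.
\end{proposition}

\subsection{The massive resolvents}

\begin{lemma}\label{LemMass}
There is $c_0(\lambda)>0$ with the following property. Let $\mu\geq0$ and $|\beta|<m:=c_0\sqrt{1+\mu}$. Whenever the right-hand side below is finite, \eqref{Mass} has a unique solution $u\in\cH\cap X_{\beta,k}$, and
\[
\|u\|_{4;\beta,k}\lesssim\big\||x|^2f\big\|_{2;\beta,k}+\big\||x|F\big\|_{2;\beta,k}.
\]
\end{lemma}

In each argument we fix $\mu>0$ so large that $m>|\beta|+1$ for all the exponents $\beta$ that occur. Let $Tg$ be the solution of \eqref{Mass} with $f=\mu|x|^{-2}g$ and $F=0$. Then $T$ is bounded on $X_{\beta,k}$. It does not depend on $(\beta,k)$, because the spaces are nested. By uniqueness, for $v,g\in X_{\beta,k}$,
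\begin{align}
v=Tv\quad&\Longleftrightarrow\quad v\in\cH\text{ and }\nabla\cdot a\nabla v=0,\label{Fix}\\
(I-T)(g+\mu v)=g\quad&\Longleftrightarrow\quad v\in\cH\text{ and }-|x|^2\nabla\cdot a\nabla v=g.\label{Inv}
\end{align}
Let $\bar T$ be the same operator for $a=\Id$, and let $K:=T-\bar T$.

\begin{lemma}\label{LemGain}
The operator $K$ maps $X_{\beta,k}$ into $X_{\beta-\delta}$, with norm $\lesssim M$.
\end{lemma}

\begin{lemma}\label{LemLap}
Let $\beta\geq-\rb_1$. There is a bounded linear map $Q_\beta:X_{\beta,k}\to X_{\beta,k'}$ with $(I-\bar T)Q_\beta=I$. The kernel of $I-\bar T$ in $X_{\beta,k}$ is spanned by the $\tb_n$, $n\geq1$, with $\rb_n\leq\beta$.
\end{lemma}

\section{Solvability in weighted spaces: Argument for Proposition \ref{Solv}}\label{S4}

In this section $w:=w_{\beta,k}$, and the norm of the data is normalized to $1$.

\subsection{The resolvents: Proofs of Lemmas \ref{LemMass}, \ref{LemGain} and \ref{LemLap}}

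\begin{proof}[Proof of Lemma \ref{LemMass}]
Fix $r>0$ and let $\xi:=\min\{|x|/r,\,r/|x|\}^m$, so that $|\nabla\xi|=m\xi/|x|$. Let $u\in\cH$ be a solution that lies in $X_{\beta,k}$ or has finite energy. By \eqref{Poin}, \eqref{Cacc} and $|\beta|<m$, the quantity
\[
\mathcal I:=\int_\D\xi^2\Big(|\nabla u|^2+(1+\mu)\frac{u^2}{|x|^2}\Big)
\]
is finite. We may therefore test \eqref{Mass} with $\xi^2u$, cutting off at $0$ and $\infty$ and using dominated convergence. With \eqref{Poin}, this gives
\[
\mathcal I\lesssim_\lambda m\int_\D\xi^2|\nabla u|\frac{|u|}{|x|}+\int_\D\xi^2\Big(|f||u|+|F||\nabla u|+m|F|\frac{|u|}{|x|}\Big).
\]
The first term is at most $c_0\mathcal I$, and is absorbed if $c_0$ is small. By the Cauchy--Schwarz inequality,
\[
r^2[\nabla u]_{2,\A_r}^2\lesssim\mathcal I\lesssim\int_\D\xi^2\big(|x|^2f^2+|F|^2\big)\lesssim\sum_{j\in\mathbb Z}4^{-m|j|}w(2^jr)^2\lesssim w(r)^2 .
\]
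The first inequality in \eqref{Cacc} now gives the estimate, and hence uniqueness. For existence, restrict the data to $\{1/j<|x|<j\}$, apply the Lax--Milgram theorem using \eqref{Poin}, and take a weak limit as $j\uparrow\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemGain}]
Let $h:=\bar Tg$, so that $-|x|^2\Delta h=\mu(g-h)$. By Lemma \ref{LemMass} and \eqref{CZ},
\[
r\sup_{\A_r}|\nabla h|+r^2[\nabla^2h]_{4,\A_r}\lesssim w(r).
\]
Take $\chi:=\chi_{1-\nu/4}$ and $z:=\chi\phi_i\partial_ih\in\cH$. By \eqref{2sc}, the function $e:=Tg-h-z\in\cH$ solves
\[
-\nabla\cdot a\nabla e+\mu|x|^{-2}e=-\mu|x|^{-2}z+\nabla\cdot F_\chi[h].
\]
For $r\leq\frac12$, we have $z=0$ on $\A_r$ and $r[F_\chi[h]]_{2,\A_r}\lesssim1$. For $r\geq\frac12$, H\"older's inequality gives
\[
[z]_{4,\A_r}\lesssim Mr^{-\nu/2}w(r),\qquad
r\big[F_\chi[h]\big]_{2,\A_r}\lesssim\Big(r^{-\nu/8}+Mr^{1-\nu/2}\big(r^{\nu/4-1}+r^{-1}\big)\Big)w(r).
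\]
Both bounds are $\lesssim Mr^{-\nu/8}w(r)\lesssim Mr^{\beta-\delta}$. Since $e\in X_{\beta,k}$, it coincides with the solution in $X_{\beta-\delta}$ given by Lemma \ref{LemMass}. Thus $Kg=e+z$ has norm $\lesssim M$ in $X_{\beta-\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLap}]
With $t=\ln|x|$ we have $|x|^2\Delta=\partial_t^2+\partial_\theta^2$. By \eqref{Fix}, an element of the kernel is harmonic, so its $n$-th sine coefficient is a combination of $e^{\pm\rb_nt}$. The bound at $t=-\infty$ excludes $e^{-\rb_nt}$. The bound at $t=+\infty$ excludes $e^{\rb_nt}$ when $\rb_n>\beta$. This identifies the kernel.

By \eqref{Inv}, it remains to solve $-|x|^2\Delta v=g$ with $v\in\cH\cap X_{\beta,k'}$, and to set $Q_\beta g:=g+\mu v$. Write $g=\sum_ng_n(t)\sin(\rb_n\theta)$ and define $v:=\sum_nv_n(t)\sin(\rb_n\theta)$ by
\[
v_n(t):=\int_\R G_n(t,s)g_n(s)\dd s,\qquad
G_n(t,s):=\frac{e^{-\rb_n|t-s|}-\mathbf 1_{\{\rb_n\leq\beta,\ s>0\}}\,e^{\rb_n(t-s)}}{2\rb_n}.
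\]
Then $-v_n''+\rb_n^2v_n=g_n$. Let $\rho^-\leq\beta<\rho^+$ be consecutive elements of $\Sigma$. Uniformly in $n$,
\[
|G_n(t,s)|\lesssim
\begin{cases}
e^{-\rb_1|t-s|}&\text{if }s\leq0,\\
e^{-\rho^+(s-t)}&\text{if }s>\max\{t,0\},\\
e^{\rho^-(t-s)}&\text{if }0<s\leq t.
\end{cases}
\]
By Parseval's identity and Minkowski's inequality,
\[
\|v(t,\cdot)\|_{L^2(0,\omega)}\leq\int_\R\sup_n|G_n(t,s)|\,\|g(s,\cdot)\|_{L^2(0,\omega)}\dd s .
\]
The integral of $\|g(s,\cdot)\|_{L^2(0,\omega)}$ over $[j,j+1]$ is $\lesssim w(e^j)$. So the right-hand side is $\lesssim1$ for $t\leq0$, while for $t>0$ it is
\[
\lesssim e^{-\rb_1t}+e^{\beta t}(1+t)^k\Big(1+\int_0^te^{(\rho^--\beta)s}\dd s\Big)\lesssim e^{\beta t}(1+t)^{k'}.
\]
Thus $\|v\|_{2;\beta,k'}\lesssim1$. Applying \eqref{Cacc} to the partial sums of the series gives $v\in\cH$ and $\|v\|_{4;\beta,k'}\lesssim1$.
\end{proof}

\subsection{The finite iteration: Proof of Proposition \ref{Solv}}

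Let $g\in X_{\beta,k}$ be the solution of \eqref{Mass} with data $f,F$. If $u=g+Tu$, then $u\in\cH$ and $-\nabla\cdot a\nabla u=f+\nabla\cdot F$. It is therefore enough to solve
\begin{equation}\label{Goal}
(I-T)u=g\qquad\text{with}\quad\|u\|_{4;\beta,k'}\lesssim M^J\|g\|_{4;\beta,k}
\end{equation}
for any $g\in X_{\beta,k}$. The pointwise bound then follows from \eqref{DG}.

\paragraph{Step 1: The case $\beta=0$.}
Lemma \ref{LemMass} with zero mass provides $v\in\cH\cap X_{0,k}$ with $-|x|^2\nabla\cdot a\nabla v=g$. By \eqref{Inv}, $u:=g+\mu v$ satisfies \eqref{Goal}.

\paragraph{Step 2: The case $\beta>0$.}
Set $g_0:=g$ and, for $0\leq j<J$,
\[
u_j:=Q_{\beta-j\delta}\,g_j,\qquad g_{j+1}:=Ku_j,\qquad\text{so that}\quad(I-T)u_j=g_j-g_{j+1}.
\]
By Lemmas \ref{LemGain} and \ref{LemLap}, $g_j$ has norm $\lesssim M^j$ in $X_{\beta-j\delta}$ for $j\geq1$, and $u_j$ has norm $\lesssim M^j$ in $X_{\beta,k'}$. In particular $g_J\in X_0$, so Step 1 gives $u_J\in X_0$ with $(I-T)u_J=g_J$. Then $u:=u_0+\dots+u_J$ satisfies \eqref{Goal}.

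\paragraph{Step 3: The case $-\rb_1\leq\beta<0$.}
Step 1 gives a solution $u\in X_0$. Suppose that $u\in X_{\alpha,k+1}$ with $\beta<\alpha\leq0$, and let $\hat\alpha:=\max\{\alpha-\delta,\beta\}$. Then $(I-\bar T)u=g+Ku\in X_{\hat\alpha,k}$. Since $I-\bar T$ is injective on $X_{\alpha,k+1}$,
\[
u=Q_{\hat\alpha}(g+Ku)\in X_{\hat\alpha,k+1}.
\]
Each such step costs a factor $\lesssim M$. At the $J$-th step $\hat\alpha=\beta$, and we obtain \eqref{Goal}.

\paragraph{Step 4: Finite energy at the tip.}
Let $F\in L^2(\D_1)$, and let $f=0$ in $\D_{2r}$ with $r\leq\frac12$. For a cut-off function $\zeta$ supported in $\B_{2r}\setminus\{0\}$, testing with $\zeta^2u$ gives
\[
\int_\D\zeta^2|\nabla u|^2\lesssim\sup_{\D_1}u^2\int_\D|\nabla\zeta|^2+\int_{\D_1}|F|^2 .
\]
In the plane we can let $\zeta\to1$ on $\B_r\setminus\{0\}$ while $\int|\nabla\zeta|^2$ stays bounded. Hence $u\in H^1(\D_1)$.\qed

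\section{Quasi-optimal growth rates: Proof of Theorem \ref{ThGrowth}}\label{S5}

We use two elementary facts about moments. First, $\mom{[g]_{q,U}}\leq\sup_{x\in U}\mom{g(x)}$ for $p\geq q$. Second,
\begin{equation}\label{Sup}
\sup_{j\in\NN}\mom{Z_j}\lesssim1\ \text{ for all }p\qquad\Longrightarrow\qquad\sup_{j\in\NN}\frac{|Z_j|}{1+j}\leq C_*,
\end{equation}
because $\sum_j(1+j)^{-p}<\infty$ for $p\geq2$. Thus a supremum over dyadic radii costs one logarithm. In particular, \textbf{A.3} gives $M\leq C_*$.

The same holds around any point $y$, with $\Phi-\Phi(y)$ in place of $\Phi$. So Proposition \ref{Solv} applies in every sector, wherever its tip is, with a constant $C_*$ whose moments do not depend on the position. The solution is measurable in the realization, since it results from finitely many uniquely solvable linear problems and explicit operators.

Theorem \ref{ThGrowth} follows from the next statement, applied to a multiple of $\tb_n$ and to $x_i$.

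\begin{proposition}\label{Gen}
Let $\rho\geq\frac12$, and let $g\in C^2(\D)$ be deterministic with $|\nabla g|+|x||\nabla^2g|\leq|x|^{\rho-1}$. Then there is $\phi[g]\in\cH\cap H^1(\D_1)$ such that $\nabla\cdot a\nabla(g+\phi[g])=\Delta g$ in $\D$ and
\begin{equation}\label{GenEst}
\mom{\phi[g](x)}\lesssim w_{\rho-\nu,\tn+3}(|x|)\quad\text{for all }x\in\D,\qquad\qquad\|\phi[g]\|_{4;\rho-\delta,0}\leq C_* .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi:=\chi_0$ and $F:=F_\chi[g]$. By \eqref{2sc}, we may take $\phi[g]:=\chi\phi_i\partial_ig+v$, where $-\nabla\cdot a\nabla v=\nabla\cdot F$. In the unit layer along $\Gamma$, the source is larger than in the bulk by a factor $|x|$. We treat each unit cell of this layer in a half-plane.

\paragraph{Step 1: Splitting the source.}
For $y\neq0$ on an edge, let $\mathbb H_y$ be the half-plane that borders this edge on the side of $\D$. Set $c:=\frac18\sin(\min\{\omega,\frac\pi2\})$, so that $\mathbb H_y\cap\B_{4c|y|}(y)\subset\D$. Let $Y$ consist of the points $y$ of the two edges with $|y|\in\NN$ and $|y|\geq4/c$. For $y\in Y$, let $\Lambda_y\subset\mathbb H_y$ be the open unit square with base $[y,y+y/|y|]$. These squares are disjoint. Up to a bounded set and a null set, they cover $\{\chi<1\}$.

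Put $F_y:=\mathbf 1_{\Lambda_y}F$ and $F_0:=F-\sum_{y\in Y}F_y$. Then $|F_0|\lesssim|x|^{\rho-1}$ in $\D_1$, and \textbf{A.3} gives, for $|x|\geq1$,
\begin{equation}\label{Src}
|x|\mom{F_0(x)}\lesssim w_{\rho-\nu,\tn}(|x|),\qquad\mom{F_y(x)}\lesssim w_{\rho-\nu,\tn}(|y|).
\end{equation}

\paragraph{Step 2: The boundary layer.}
View $\mathbb H_y$ as a sector with tip $y$ and angle $\pi$. Proposition \ref{Solv} with $\beta=-1$ and $k=0$ gives a solution $v_y$ of $-\nabla\cdot a\nabla v_y=\nabla\cdot F_y$ in $\mathbb H_y$. It has locally finite energy, vanishes on $\partial\mathbb H_y$, and satisfies
\begin{equation}\label{vy}
|v_y(x)|\leq Z_y\frac{\ell(|x-y|)}{1+|x-y|},\qquad Z_y:=C_*(y)\|F_y\|_{L^4},\qquad\mom{Z_y}\lesssim w_{\rho-\nu,\tn}(|y|).
\end{equation}
Let $\eta_y$ be a cut-off function for $\B_{c|y|}(y)$ in $\B_{2c|y|}(y)$, and extend $\eta_yv_y$ by zero from $\mathbb H_y$ to $\D$. Then
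\[
-\nabla\cdot a\nabla(\eta_yv_y)=\nabla\cdot F_y-\nabla\eta_y\cdot a\nabla v_y-\nabla\cdot(v_ya\nabla\eta_y)\quad\text{in }\D .
\]
At a point $x$, only those $y$ with $|y|\sim|x|$ contribute, and the sum of $(1+|x-y|)^{-1}$ over them is $\lesssim\ell(|x|)$. Hence
\begin{equation}\label{Layer}
\Big\langle\sum_{y\in Y}(\eta_yv_y)(x)\Big\rangle_p\lesssim w_{\rho-\nu,\tn+2}(|x|).
\end{equation}

\paragraph{Step 3: The remainder.}
We set $v:=v_0+\sum_{y\in Y}\eta_yv_y$, where $v_0$ has to solve
\[
-\nabla\cdot a\nabla v_0=\hat f+\nabla\cdot\hat F,\qquad
\hat f:=\sum_{y\in Y}\nabla\eta_y\cdot a\nabla v_y,\qquad\hat F:=F_0+\sum_{y\in Y}v_ya\nabla\eta_y .
\]
In $\mathbb H_y\cap\{c|y|/2<|x-y|<4c|y|\}$, the function $v_y$ is $a$-harmonic and $|v_y|\lesssim Z_y\ell(|y|)/|y|$. By Caccioppoli's inequality, each $y$ therefore contributes $\lesssim Z_y\ell(|y|)/|y|$ to $r^2[\hat f]_{2,\A_r}+r[\hat F]_{4,\A_r}$. Only the $O(r)$ points with $|y|\sim r$ contribute at all. With \eqref{Src} and \eqref{vy}, we obtain
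\[
\mom{r^2[\hat f]_{2,\A_r}+r[\hat F]_{4,\A_r}}\lesssim w_{\rho-\nu,\tn+1}(r).
\]
For $r\leq\frac12$ the bound is deterministic. By \eqref{Sup}, the data have norm at most $C_*$ for $\beta=\rho-\nu$ and $k=\tn+2$. Since $\rho-\nu\geq-\frac12\geq-\rb_1$, Proposition \ref{Solv} gives $v_0\in\cH\cap H^1(\D_1)$ with
\[
|v_0(x)|\leq C_*w_{\rho-\nu,\tn+3}(|x|).
\]
Together with \eqref{Layer}, and with \textbf{A.3} for $\chi\phi_i\partial_ig$, this proves the first bound in \eqref{GenEst}. The second follows from the first and \eqref{Sup}, because $\delta<\nu$ and $\phi[g]=v_0$ in $\D_1$.
\end{proof}

\section{Liouville principle and large-scale regularity: Proofs of Corollary \ref{Liou} and Theorem \ref{ThReg}}\label{S6}

We prove the Liouville principle first. All we need to know about the size of the correctors is the bound from \eqref{GenEst},
\begin{equation}\label{Quench}
\|\phiC_n\|_{4;\rb_n-\delta,0}\leq C_* .
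\end{equation}

\subsection{Liouville principle: Proof of Corollary \ref{Liou}}

By \eqref{Cacc}, the function in the statement lies in $\cH\cap X_\rho$. Let $u\in\cH\cap X_{\alpha,1}$ be any $a$-harmonic function, with $0<\alpha\leq\rho$. By \eqref{Fix}, we have $(I-\bar T)u=Ku\in X_{\alpha-\delta}$. Lemma \ref{LemLap} then gives $u-Q_{\alpha-\delta}Ku=\sum_{\rb_n\leq\alpha}b_n\tb_n$ for some $b_n\in\R$. By \eqref{Quench}, the $a$-harmonic function
\[
u-\sum_{\rb_n\leq\alpha}b_n\psi_n=Q_{\alpha-\delta}Ku-\sum_{\rb_n\leq\alpha}b_n\phiC_n
\]
belongs to $\cH\cap X_{\alpha-\delta,1}$. Start from $\alpha=\rho$ and repeat. After finitely many subtractions of combinations of $\psi_1,\dots,\psi_N$, we reach an $a$-harmonic function in $\cH\cap X_{0,1}$. It vanishes by Lemma \ref{LemMass} with zero mass.\qed

\subsection{Large-scale regularity: Proof of Theorem \ref{ThReg}}

Normalize $R[\nabla u]_{2,\D_R}=1$, and let $\beta:=\frac12(\rb_{N+1}+\rb_{N+2})\notin\Sigma$.

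\paragraph{Step 1: The expansion.}
Let $\eta$ be a cut-off function for $\B_{R/2}$ in $\B_R$. Then $-\nabla\cdot a\nabla(\eta u)=f+\nabla\cdot F$ in $\D$, where $f:=-\nabla\eta\cdot a\nabla u$ and $F:=-ua\nabla\eta$ are supported in $\A_{R/2}$. By the Sobolev inequality, $R^2[f]_{2,\A_{R/2}}+R[F]_{4,\A_{R/2}}\lesssim1$. Proposition \ref{Solv} gives a second solution $v$ of this equation, and Corollary \ref{Liou} applies to $\eta u-v$. Thus
\begin{equation}\label{Exp}
\eta u=v+\sum_{n=1}^{N+1}\gamma_n\psi_n,\qquad|v(x)|\leq C_*\Big(\frac{1+|x|}R\Big)^\beta .
\end{equation}

\paragraph{Step 2: The coefficients.}
Let $s\geq R$, so that $\eta u=0$ on $\A_s$. By the orthogonality of the $\tb_n$ on $\A_s$, \eqref{Exp} and \eqref{Quench},
\[
\sum_{n=1}^{N+1}|\gamma_n|s^{\rb_n}\lesssim\Big[\sum_{n=1}^{N+1}\gamma_n\tb_n\Big]_{2,\A_s}\leq C_*\Big(\frac sR\Big)^\beta+C_*s^{-\delta}\sum_{n=1}^{N+1}|\gamma_n|s^{\rb_n}.
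\]
Choose $s:=(CC_*)^{1/\delta}R$, with $C$ large enough to absorb the last term. This gives $|\gamma_n|\leq C_*R^{-\rb_n}$ for $n\leq N+1$.

\paragraph{Step 3: Conclusion.}
Let $z:=u-\sum_{n\leq N}\gamma_n\psi_n$. If $1\leq r\leq R/4$, then $z=v+\gamma_{N+1}\psi_{N+1}$ on $\A_r$. So \eqref{Cacc2}, \eqref{Exp} and \eqref{Quench} give
\[
r[\nabla z]_{2,\D_r}\lesssim[z]_{2,\A_r}\leq C_*(r/R)^{\rb_{N+1}},
\]
which is the claim. For the remaining $r\in[1,R]$, the claim follows from Step 2 and the triangle inequality, since $R[\nabla\psi_n]_{2,\D_R}\leq C_*R^{\rb_n}$ by \eqref{Cacc2} and \eqref{Quench}.\qed

\section{Error of the adapted 2-scale expansion: Argument for Theorem \ref{ThErr}}\label{S7}

We work at the microscopic scale, with
\[
u:=u_\eps(\eps\,\cdot),\qquad h:=\ub(\eps\,\cdot),\qquad g:=\ureg(\eps\,\cdot),\qquad E:=(u_\eps-\tilde u_\eps^N)(\eps\,\cdot).
\]
Set $L:=\ln(\eps^{-1})$ and $\Theta(r):=\eps^\nu(\eps r)^{\rb_1}L^{\tn+3}$. We use the sine series of $\ub$ in $\D_1$ and outside $\D_2$, and Schauder estimates in between, where $\nabla\cdot f\in C^{0,1-2/q}$. This gives $|\bar\gamma_n|\lesssim1$ and, on all of $\D$,
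\begin{equation}\label{hg}
|\nabla h|+|x||\nabla^2h|\lesssim\eps^{\rb_1}|x|^{\rb_1-1},\qquad
|\nabla g|+|x||\nabla^2g|\lesssim\eps^{\rb_{N+1}}|x|^{\rb_{N+1}-1}.
\end{equation}
Hence Proposition \ref{Gen} applies to multiples of $h$ and $g$.

\paragraph{Step 1: The size of $E$.}
We claim that
\begin{equation}\label{E0}
\mom{[E]_{2,\D_r}}\lesssim\Theta(r)\qquad\text{for }1\leq r\leq4/\eps .
\end{equation}
The function $u-h-\phi[h]$ is $a$-harmonic. It lies in $X_{\rb_1-\delta}$, since $u-h$ has finite energy. By Corollary \ref{Liou} with $N=0$, it vanishes. Consequently, the $a$-harmonic function
\[
z:=u-g-\phi[g]-\sum_{n=1}^N\bar\gamma_n\eps^{\rb_n}\psi_n=\phi[h]-\phi[g]-\sum_{n=1}^N\bar\gamma_n\eps^{\rb_n}\phiC_n
\]
satisfies $\mom{[z]_{2,\A_{4/\eps}}}\lesssim\eps^\nu L^{\tn+3}$ by \eqref{GenEst}. Using \eqref{Poin}, Theorem \ref{ThReg} with $N=0$, and \eqref{Cacc2}, we get $\mom{[z]_{2,\D_r}}\lesssim\Theta(r)$.

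Now $E=z+\phi[g]-\phiD_i\partial_ig$. On $\D_r$, the last two terms have moments $\lesssim\eps^\nu(\eps r)^{\rb_{N+1}-\nu}L^{\tn+3}$. This is $\lesssim\Theta(r)$, because $\rb_{N+1}-\nu\geq\rb_1$. So \eqref{E0} holds.

\paragraph{Step 2: Lipschitz estimate away from the tip.}
Fix $x\in\D$ with $r:=|x|\in[1,2/\eps]$, and let $c$ be as in Section \ref{S5}. For $c/2\leq s\leq cr$, let $V_s$ be the component of $\D\cap\B_s(x)$ that contains $x$. It is a disc, or a disc cut by one edge. Every $a$-harmonic $v\in H^1(V_s)$ that vanishes on the flat part of $\partial V_s$ satisfies
\begin{equation}\label{Lip}
[\nabla v]_{2,V_{c/2}}\leq C_*(x)[\nabla v]_{2,V_s},
\end{equation}
where the moments of $C_*(x)$ are bounded uniformly in $x$.

Indeed, let $d:=\dist(x,\Gamma)$. Theorem \ref{ThReg} with $\omega=\pi$ and $N=0$, centered at the nearest point of $\Gamma$, takes us from radius $s$ to radius $\min\{s,1+d\}$. Below radius $\min\{s,d\}$ we use the following deterministic result \cite[Th.\ 1]{GNO}. If $\inf_b[\Phi-b]_{2,\B_t(x)}\leq t/C(\lambda)$ for all $t\geq r_*$, then every $a$-harmonic $v$ in $\B_{t'}(x)$ satisfies
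\[
[\nabla v]_{2,\B_t(x)}\lesssim[\nabla v]_{2,\B_{t'}(x)}\qquad\text{for }r_*\leq t\leq t'.
\]
By \textbf{A.3} and \eqref{Sup}, we may take $r_*\leq C_*(x)$. The radii not covered span a ratio of at most $C_*(x)$, and there we simply enlarge the domain of integration.

\paragraph{Step 3: The equation for $E$.}
The function $\vartheta_i:=\phiD_i-\phi_i$ is $a$-harmonic in the convex planar set $V_s$. So $a\nabla\vartheta_i=\nabla\cdot S_i$ for a skew-symmetric $S_i$ with zero mean on $V_s$ and $|\nabla S_i|\lesssim|\nabla\vartheta_i|$. Writing $d_s:=\dist(\cdot,\partial V_s)$, we have
\[
[S_i]_{2,V_s}\lesssim[d_s\nabla S_i]_{2,V_s}\lesssim[d_s\nabla\vartheta_i]_{2,V_s}\lesssim[\vartheta_i]_{2,V_s}.
\]
The first inequality is the weighted Poincar\'e inequality for functions of zero mean on a bounded Lipschitz domain \cite{BS}. Its constant is uniform, because the sets $s^{-1}V_s$ are uniformly bi-Lipschitz images of a disc. The last inequality follows by testing with $d_s^2\vartheta_i$.

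With $\sigD:=\sigma+S$, the pair $(\phiD,\sigD)$ satisfies \textbf{A.2} in $V_s$. Identity \eqref{2sc} with $\chi=1$ gives
\[
-\nabla\cdot a\nabla E=\nabla\cdot G\quad\text{in }V_s,\qquad G:=(a\phiD_i-\sigD_i)\nabla\partial_ig .
\]
By Theorem \ref{ThGrowth}, \textbf{A.3} and \eqref{hg},
\begin{equation}\label{G}
\mom{[G]_{2,V_s}}\lesssim r^{1-\nu}L^{\tn+3}\eps^{\rb_{N+1}}r^{\rb_{N+1}-2}\lesssim\Theta(r)/r .
\end{equation}

\paragraph{Step 4: Conclusion.}
Let $s_j:=2^{j-1}c$, and let $j_*$ be the largest index with $2s_{j_*}\leq cr$, so that $0\leq j_*\lesssim L$. For $0\leq j\leq j_*$, let $E_j$ be the $a$-harmonic function in $V_{s_j}$ with the boundary values of $E$. The energy estimate and \eqref{G} give the first bound below. Caccioppoli's inequality in $V_{2s_{j_*}}$, \eqref{E0} and \eqref{G} give the second:
\[
\mom{[\nabla(E-E_j)]_{2,V_{s_j}}}\lesssim\Theta(r)/r,\qquad\mom{[\nabla E]_{2,V_{s_{j_*}}}}\lesssim\Theta(r)/r .
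\]
On $V_{c/2}$, write $E=(E-E_0)+\sum_{j<j_*}(E_j-E_{j+1})+E_{j_*}$. Apply \eqref{Lip} to every term but the first. With H\"older's inequality, we obtain
\[
\mom{[\nabla E]_{2,V_{c/2}}}\lesssim L\,\Theta(r)/r=\eps^{1+\nu}(\eps r)^{\rb_1-1}L^{\tn+4}.
\]
For $x_0\in\D$ with $2\leq|x_0|\leq1/\eps$, boundedly many such sets $V_{c/2}$, centered in $\D\cap\B_1(x_0)$, cover $\D\cap\B_1(x_0)$. Returning to the macroscopic scale proves Theorem \ref{ThErr}.\qed

\end{document}
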